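\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\LEN}{\mathrm{LEN}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\VMOD}{\mathbf{MOD}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist{itemsep=2pt,parsep=0pt,topsep=3pt}

\title{Modular Predicates Do Not Preserve Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

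\begin{abstract}
\noindent\textbf{Abstract.}
The familiar fragments of first-order logic over words stay decidable when
the predicates $x\equiv i \bmod n$ are added. Dartois and Paperman asked
whether this is always so, that is, whether the operation
$\V\mapsto\V*\VMOD$ preserves decidability.

We show that it does not. Let formulas with at most $j$ nested parity
quantifiers take the place of atomic formulas. Definability in $\Sigma_1$,
$\B\Sigma_1$, $\FO^2$, $\Sigma_2$ and $\FO$ then remains decidable. For every
$j\geq 2$, adding modular predicates makes it undecidable, in these fragments
and on every level of the alternation hierarchy. For $\FO$ the bound on $j$ is
exact. The failure also occurs among the star-free languages: we construct a
variety $\V$ of aperiodic monoids with decidable separation and covering
problems such that membership in $\V*\VMOD$ is undecidable. Finally, we answer
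a question of Kufleitner and Walter by showing that definability in
$\Sigma_2[{<},\MOD]$ is not a property of the stable monoid.
\end{abstract}

\section{Introduction}

The theorems of Sch\"utzenberger~\cite{sch65} and of McNaughton and
Papert~\cite{mp71} give an algorithm for deciding whether a regular language
is definable in first-order logic $\FO[{<}]$. This logic cannot count modulo a
number, and there are two standard remedies. Modular \emph{quantifiers} count
the positions which satisfy a formula~\cite{stt95}. Modular \emph{predicates}
only reveal the residue of a position, or of the length of the word.

Modular predicates look harmless. Definability in $\FO[{<},\MOD]$ is decidable
by a result of Barrington, Compton, Straubing and Th\'erien~\cite{bcst92}.
The same was shown for $\Sigma_1$ and its Boolean closure $\B\Sigma_1$ by
Chaubard, Pin and Straubing~\cite{cps06}, for the two-variable fragment $\FO^2$
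by Dartois and Paperman~\cite{dp13}, and for $\Sigma_2$ by Kufleitner and
Walter~\cite{kw13}. The last paper also identifies the algebraic effect of the
new predicates: if a fragment corresponds to a variety $\V$ of finite monoids,
then its extension corresponds to the semidirect product $\V*\VMOD$. This
description quantifies over all moduli, so it is not an algorithm. For
$\Sigma_2$ the gap is closed by proving that one modulus suffices, namely the
stability index of the language.

Later work looked for a general transfer theorem. Dartois and
Paperman~\cite{dp14} proved one for several large families of varieties.
Place, Ramanathan and Weil~\cite{prw19} showed that decidability of separation
and of covering carries over to modular predicates, provided that the fragment
has the successor relation. This leaves the following questions.
\begin{enumerate}
\item If $\V$ is decidable, is $\V*\VMOD$ decidable? This is posed as an open
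  problem in~\cite{dp14}.
\item Does it suffice to assume that separation and covering are decidable for
  $\V$? In other words, can successor be dropped from the theorem
  of~\cite{prw19}?
\item Can a sufficient modulus always be computed from the language?
\item For $\FO$ and $\FO^2$, definability with modular predicates depends only
  on the stable monoid. Is this true for $\Sigma_2$? This is the question with
  which~\cite{kw13} ends.
\end{enumerate}
We answer all four questions in the negative.

\begin{table}[t]\centering\small
\begin{tabular}{lccccc}
\toprule
Signature & $\Sigma_1$ & $\B\Sigma_1$ & $\FO^2$ & $\Sigma_2$ & $\FO$\\
\midrule
$[{<},\MOD]$ & decidable & decidable & decidable & decidable & decidable\\
 & \cite{cps06} & \cite{cps06} & \cite{dp13} & \cite{kw13} & \cite{bcst92}\\[2mm]
$[{<},\oplus_j]$ & decidable & decidable & decidable & decidable & decidable\\
 & \multicolumn{5}{c}{Proposition~\ref{prp:fixed} and known separation results}\\[2mm]
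$[{<},\oplus_j,\MOD]$ & undecidable & undecidable & undecidable & undecidable & undecidable\\
 & \multicolumn{5}{c}{\textbf{Theorem~\ref{thm:main}}}\\
\bottomrule
\end{tabular}
\caption{Definability with $j\geq 2$ nested parity quantifiers.}
\label{tab:results}
\end{table}

Our first counterexamples are the fragments above, with a small amount of
modular quantification. The symbol $\oplus_j$ in a signature means that
formulas with at most $j$ nested parity quantifiers may be used as atoms. This
amounts to labelling the positions with elements of a fixed finite group, and
it keeps each of the fragments decidable. Theorem~\ref{thm:main} shows that
for $j\geq2$ all of them become undecidable once modular predicates are added,
see Table~\ref{tab:results}. The theorem holds over a two-letter alphabet, and
for every fragment between a single first-order quantifier and full $\FO$.
Proposition~\ref{prp:one} shows that $\FO[{<},\oplus_1,\MOD]$ is still
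decidable. Our second counterexample, Theorem~\ref{thm:aperiodic}, is a variety
of aperiodic monoids which has only finitely many languages over each
alphabet. The fourth question is settled by an explicit language in
Theorem~\ref{thm:stable}.

The reason for undecidability is that a modulus can serve as memory. The
formula
\[
  \oplus y\colon\ y<x \,\wedge\, \lambda(y)=a \,\wedge\, y\equiv i \bmod n
\]
reads a bit which is stored in cell $i$ of a cyclic tape with $n$ cells. A
second parity quantifier sums a function of this tape over the whole word. The
existence of a suitable function is a problem of linear algebra, and we arrange
that it has a solution for some $n$ exactly if a given Turing machine runs in
bounded space.

Several ideas in the proof have predecessors. Machines were first simulated
inside solvable groups by Kharlampovich~\cite{kha81}, and Umirbaev~\cite{umi95}
proved that subgroup membership is undecidable in free solvable groups of
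derived length three. In our setting the top layer of the group is only the
length of the word, and the answer has to be visible in finite quotients. The
passage from closed subgroups to quotients of an automaton follows Margolis,
Sapir and Weil~\cite{msw01}. Straubing and Th\'erien~\cite{st03} related such
closure problems to logics with modular quantifiers. Other semidirect products
were already known to destroy decidability, see
Rhodes~\cite{rho99}, Auinger and Steinberg~\cite{as03}, and
Auinger~\cite{aui10}; these results do not cover $\VMOD$.

\section{Preliminaries}

\paragraph*{Words.}
Alphabets are finite and $\varepsilon$ is the empty word. We use the notation
of~\cite{kw13}. Thus $T_n(A)=A\times\{1,\dots,n\}$, and the word
$\tau_n(w)\in T_n(A)^*$ is obtained from $w\in A^*$ by pairing each letter with
its position modulo~$n$.

\paragraph*{Logic.}
Variables range over the positions of a word. The atomic formulas are $\top$,
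$\bot$, $\lambda(x)=a$, $x=y$, $x<y$, and the modular predicates $\MOD^n_i(x)$
and $\LEN^n_i$. The last two say that $x$, respectively the length of the word,
is congruent to $i$ modulo $n$. By passing to a common multiple we may assume
that a formula uses a single modulus $n$, and we indicate this by writing
$\MOD^n$. The modulus $1$ amounts to having no modular predicates.

A \emph{fragment} is a set $\F$ of first-order formulas which contains the
quantifier-free ones and is closed under conjunction, under disjunction, and
under replacing an atom by a quantifier-free formula with no new variables.
Examples are $\FO$, $\FO^2$, $\Sigma_k$ and $\B\Sigma_k$. Here $\Sigma_k$
consists of the formulas in negation normal form which have at most $k$ blocks
of quantifiers along every branch, the first block being existential and
possibly empty.

The formula $\oplus y\colon\psi$ holds if an odd number of positions $y$
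satisfy $\psi$. Let $P_0$ be the set of quantifier-free formulas. Let $P_{j+1}$
consist of the Boolean combinations of formulas $\psi$ and $\oplus y\colon\psi$
with $\psi\in P_j$. The logic $\F[{<},\oplus_j,\MOD]$ is obtained from $\F$ by
substituting $P_j$-formulas for atoms, without introducing new free variables.
If no modular predicate occurs anywhere, we write $\F[{<},\oplus_j]$.

The \emph{definability problem} for a logic asks whether a given regular
language is defined by one of its sentences. The \emph{separation problem}
asks, for regular languages $L$ and $L'$, whether some definable language
contains $L$ and is disjoint from $L'$. Covering is a generalization to several
languages, see~\cite{prw19}.

\paragraph*{Monoids.}
Let $h:A^*\to M$ be the syntactic homomorphism of a regular language $L$. It is
ordered by $h(u)\leq h(v)$ if $pvq\in L$ implies $puq\in L$ for all words
$p,q$. We write $m^\omega$ for the idempotent power of $m\in M$. The language
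$L$ is definable in $\FO[{<}]$, or \emph{star-free}, if and only if
$m^{\omega+1}=m^\omega$ for all $m\in M$~\cite{mp71,sch65}. A \emph{stability
index} is a number $s\geq1$ with $h(A^s)=h(A^{2s})$, and the \emph{stable
monoid} is $h((A^s)^*)$.

Let $\V$ be a variety of finite monoids. A language $L\subseteq A^*$ belongs to
$\V*\VMOD$ if there are $n\geq 1$ and $\V$-languages
$K_1,\dots,K_n\subseteq T_n(A)^*$ such that, whenever $\abs w\equiv i\bmod n$,
we have $w\in L$ if and only if $\tau_n(w)\in K_i$. This agrees with the usual
semidirect product~\cite[Section~3 and Appendix~A]{kw13}.

\paragraph*{Groups.}
Let $F_A$ be the free group on $A$. The length of words extends to a
homomorphism $g\mapsto\abs g$ from $F_A$ to $\Z$. For a group $N$, let $N^2$ be
the subgroup generated by the squares, so that $N/N^2$ is a vector space over
$\Ftwo$. We set
\[
  N_{n,0}=\{g\in F_A : \abs g\equiv0\bmod n\},\qquad
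  N_{n,j+1}=N_{n,j}^2,\qquad G_{n,j}=F_A/N_{n,j}.
\]
The groups $G_{n,j}$ are finite and computable. The \emph{value} $[w]_{n,j}$ of
a word is its image in $G_{n,j}$; we drop the indices when they are clear. A
homomorphism $F_A\to F_B$ which multiplies all lengths by a constant maps
$N_{n,j}$ into the corresponding subgroup of $F_B$.

For $g\in G_{n,j}$ and $a\in A$, let $c_{g,a}(w)$ be the parity of the number
of prefixes $pa$ of $w$ with $[p]_{n,j}=g$. Then
\begin{equation}\label{eq:edges}
  [u]_{n,j+1}=[v]_{n,j+1}\iff
  [u]_{n,j}=[v]_{n,j}\text{ and } c_{g,a}(u)=c_{g,a}(v)\text{ for all }g,a.
\end{equation}
Indeed, $N_{n,j}$ is the fundamental group of the Cayley graph of $G_{n,j}$,
and $N_{n,j}/N_{n,j+1}$ is the cycle space of this graph over $\Ftwo$. The
closed path $uv^{-1}$ vanishes in the cycle space exactly if it uses every edge
an even number of times.

\section{Parity Quantifiers and Finite Groups}

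In this section the modulus is fixed, and the arguments are instances of the
wreath product principle, see~\cite{str94}. For given $n$ and $j$ and for
$w=a_1\cdots a_k$, let $\hat w$ be the word over $G_{n,j}\times A$ whose $i$-th
letter is $([a_1\cdots a_{i-1}],a_i)$.

\begin{lemma}\label{lem:normal}
Let $n\geq 1$, $j\geq0$ and $g\in G_{n,j}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $P_j$-formulas $\theta_g$ and $\pi_g(x)$ with modulus $n$ which
  say that the whole word, respectively the prefix strictly before $x$, has
  value $g$.
\item For every $P_j$-formula $\psi$ with modulus $n$ there is a
  quantifier-free formula $\psi_g$ without modular predicates, in the same free
  variables, such that $\psi$ on $w$ is equivalent to $\psi_g$ on $\hat w$
  whenever $[w]=g$.
\end{enumerate}
In particular, $[u]_{n,j}=[v]_{n,j}$ if and only if $u$ and $v$ satisfy the
same $P_j$-sentences with modulus $n$.
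\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the value is the length modulo $n$, and both
claims are clear.

(a) The formula $\oplus y\colon y<x\wedge\lambda(y)=a\wedge\pi_g(y)$ computes
$c_{g,a}$ for the prefix before $x$. Without the condition $y<x$ it computes
$c_{g,a}$ for the whole word. Now apply~\eqref{eq:edges}.

(b) It suffices to show that the truth of $\psi$ is determined by the following
finite amount of data: the value of $w$, the order type of the free variables,
and the letters of $\hat w$ at their positions. The data on level $j+1$
determine those on level $j$. So we only have to consider
$\psi=\oplus y\colon\psi'$ with $\psi'\in P_j$. By induction, the data determine
$\psi'$ if $y$ is the position of a free variable. The other positions form
intervals. Within one interval, $\psi'$ depends only on the level-$j$ letter
$(g,a)$ at $y$. The number of occurrences of this letter in the interval has
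parity $c_{g,a}(p)+c_{g,a}(p')$, where $p$ and $p'$ are the prefixes which end
just before the interval and at its end. The level-$(j+1)$ values of $p$ and
$p'$ are determined by the data, and by~\eqref{eq:edges} so is this parity.
\end{proof}

Once the length modulo $n$ is fixed, $P_j$-sentences about $w$ with modulus $n$
and $P_j$-sentences about $\tau_n(w)$ without modular predicates translate into
each other. Hence, for $\abs u\equiv\abs v\bmod n$,
\begin{equation}\label{eq:tau}
  [u]_{n,j}=[v]_{n,j}\iff[\tau_n(u)]_{1,j}=[\tau_n(v)]_{1,j},
\end{equation}
where the values on the right are taken over the alphabet $T_n(A)$.

\begin{proposition}\label{prp:fixed}
Let $\F$ be a fragment such that separation is decidable for $\F[{<}]$. Then
separation, and thus definability, is decidable for $\F[{<},\oplus_j,\MOD^n]$,
uniformly in $j$ and $n$. In particular, this holds for $\F[{<},\oplus_j]$.
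\end{proposition}

\begin{proof}
For $g\in G_{n,j}$ let $L_g=\{\hat w: w\in L,\ [w]=g\}$. This regular language
is computable from $L$. We claim that $L$ is separable from $L'$ if and only
if, for every $g$, some $\F[{<}]$-sentence $\varphi_g$ separates $L_g$ from
$L'_g$. Necessity follows by applying Lemma~\ref{lem:normal}(b) to the atoms of
a separating sentence. For sufficiency, replace each test $\lambda(x)=(g',a)$
in $\varphi_g$ by $\pi_{g'}(x)\wedge\lambda(x)=a$. If $\varphi'_g$ is the
result, then $\bigvee_g(\theta_g\wedge\varphi'_g)$ separates $L$ from $L'$.
\end{proof}

Separation is known to be decidable for $\Sigma_1$ and
$\B\Sigma_1$~\cite{cmm13,prz13}, for $\FO^2$~\cite{prz13}, for
$\Sigma_2$~\cite{pz19}, for $\B\Sigma_2$~\cite{pz21}, for
$\Sigma_3$~\cite{pla18}, and for $\FO$~\cite{hen88,pz16}.

\begin{lemma}\label{lem:pump}
Let $h$ be the syntactic homomorphism of a regular language $L$. Then $L$ is
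definable in $\FO[{<},\oplus_j,\MOD^n]$ if and only if
$h(x)^{\omega+1}=h(x)^\omega$ for all words $x$ with $[x]_{n,j}=1$.
\end{lemma}

\begin{proof}
Let $L$ be definable, let $[x]=1$, and let $p,q$ be words. The words
$w_m=px^mq$ all have the same value, and $\hat w_m=PX^mQ$ for words $P,X,Q$
which do not depend on $m$. By Lemma~\ref{lem:normal}(b), a single
$\FO[{<}]$-sentence tells from $\hat w_m$ whether $w_m\in L$. So the answer is
the same for all large $m$.

Conversely, suppose that the identity holds, and let
$\hat L=\{\hat w:w\in L\}$. If $PX^mQ$ has the form $\hat w$ for some $m\geq2$,
then the projection of $X$ to $A^*$ has value $1$. In this case $PX^mQ$ has
that form for all $m\geq1$. By the identity, membership of $PX^mQ$ in $\hat L$
is therefore the same for all large $m$, whatever $P,X,Q$ are. So $\hat L$ is
star-free, and Lemma~\ref{lem:normal}(a) turns a sentence for $\hat L$ into one
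for $L$.
\end{proof}

\section{Parity quantifiers with modular predicates}

We now let the modulus vary.

\begin{theorem}\label{thm:main}
Let $j\geq2$. Let $\F$ be a fragment which contains all sentences
$\forall x\colon\psi$ with $\psi$ quantifier-free, or all such sentences
$\exists x\colon\psi$. Then it is undecidable whether a given regular language
over $\{0,1\}$ is definable in $\F[{<},\oplus_j,\MOD]$.
\end{theorem}

The proof has three steps. We encode a Turing machine by elements of a free
group, we replace these elements by a finite set of words, and we turn this set
into a finite list of automata.

Consider a deterministic Turing machine with states $Q$, initial state $q_0$,
tape alphabet $\Gamma$, blank $\square\in\Gamma$, and partial transition
function $\delta:Q\times\Gamma\to Q\times\Gamma\times\{-1,1\}$. Its cells are
numbered $1,2,\dots$, and it starts on cell $1$ of the blank tape. We only
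consider machines whose run never moves left of cell $1$. The machine is
\emph{bounded} if its run visits finitely many cells. This property is
undecidable, because a machine can simulate any other one and mark a new cell
after each simulated step.

A \emph{configuration} is a triple $C=(q,i,a_1\cdots a_\ell)$ with $\ell\geq0$
and $1\leq i\leq\ell+1$. We picture a marker $\#\notin\Gamma$ on the cells $0$
and $\ell+1$. If $i\leq\ell$, then a step applies $\delta$. If $i=\ell+1$, then
a step appends $\square$ to the tape and leaves $q$ and $i$ unchanged. The
initial configuration is $(q_0,1,\varepsilon)$.

\begin{proposition}\label{prp:group}
Let $j\geq 2$. From a machine one can compute an alphabet $A$, a letter
$b\in A$, and elements $g_0,\dots,g_m\in F_A$ with $g_1=b$ such that:
\begin{enumerate}
\item[\textup{(U)}] If the machine is unbounded, then
  $g_0\in\gen{g_1,\dots,g_m}N_{n,j}$ for every $n$.
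\item[\textup{(B)}] If the machine is bounded, then there are a number $n$ and
  a homomorphism $\chi:\gen{g_0,\dots,g_m}\to\Z/2\Z$ with $\chi(g_0)=1$ which
  vanishes on $g_1,\dots,g_m$ and on $\gen{g_0,\dots,g_m}\cap N_{n,j}$.
\end{enumerate}
\end{proposition}

We begin with the case $j=2$. Let $\Delta=\Gamma\cup\{\#\}$, and let $A$ be the
disjoint union of $\{b\}$, $\Delta$ and $Q$. For each letter $c\neq b$ put
$\tilde c=cb^{-1}$. These elements have length zero, and together with $b$ they
form a basis of $F_A$. For $a\in\Delta$, $q\in Q$, $i\in\Z$ and $g\in F_A$ put
\[
  \tilde a_i=b^i\tilde ab^{-i},\qquad
  d_{q,i}=b^i\tilde q^{\,2}b^{-i},\qquad
  Y_{a,i}(g)=\tilde a_i\,g\,\tilde a_i^{-1}g^{-1}.
\]
The \emph{rules} are the elements
\begin{align}
  &Y_{a,0}(d_{q,0})\cdot Y_{a',0}(d_{q',\epsilon})
     &&\text{for }\delta(q,a)=(q',a',\epsilon),\label{eq:move}\\
  &Y_{\#,0}(d_{q,0})\cdot Y_{\square,0}(Y_{\#,1}(d_{q,0}))
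     &&\text{for }q\in Q.\label{eq:grow}
\end{align}
Let $g_0=Y_{\#,0}(Y_{\#,1}(d_{q_0,1}))$, and let $g_1,\dots,g_m$ list the letter
$b$, the letters in $\Delta$, and the rules. We write $H=\gen{g_1,\dots,g_m}$.

\begin{lemma}\label{lem:U}
These elements satisfy \textup{(U)} for $j=2$.
\end{lemma}

\begin{proof}
Fix $n$, and write the $\Ftwo$-vector space $D=N_{n,1}/N_{n,2}$ additively. The
elements $d_{q,i}$, the rules and $g_0$ lie in $N_{n,1}$, and we identify them
with their images in $D$. The group $F_A/N_{n,1}$ acts on $D$ by conjugation.
The map $Y_{a,i}$ induces the linear operator $y_{a,i}=1+\tilde a_i$ on $D$.
All $\tilde a_i$ and also $b^n$ lie in $N_{n,0}$, so modulo $N_{n,1}$ they
commute and have order at most two. Hence the operators $y_{a,i}$ commute, and
\[
  y_{a,i}^2=0,\qquad y_{a,i+n}=y_{a,i}.
\]
Conjugation by $b$ increases all indices $i$ by one.

Let $I$ be the image of $H\cap N_{n,1}$ in $D$. This subspace contains the
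rules. It is closed under all $y_{a,i}$ and under shifting the indices, since
$b$ and the $\tilde a_i$ lie in $H$. To a configuration
$C=(q,i,a_1\cdots a_\ell)$ we assign the vector
\begin{equation}\label{eq:conf}
  \gen C=y_{\#,0}\;y_{a_1,1}\cdots y_{a_\ell,\ell}\;y_{\#,\ell+1}\;d_{q,i}.
\end{equation}
Suppose that $C'$ follows from $C$ in one step. Then $\gen C+\gen{C'}$ is
obtained by shifting a rule to position $i$ and applying the operators of the
cells other than $i$. So $\gen C+\gen{C'}\in I$. The initial configuration has
the vector $g_0$. An unbounded run reaches a configuration with $\ell=n-1$,
whose vector is zero because $y_{\#,0}\,y_{\#,n}=y_{\#,0}^2=0$. Thus $g_0\in I$,
which gives $g_0\in HN_{n,2}$.
\end{proof}

\begin{lemma}\label{lem:B}
These elements satisfy \textup{(B)} for $j=2$.
\end{lemma}

\begin{proof}
Choose $n\geq4$ such that $\ell\leq n-3$ throughout the run. Let $\Omega$ be
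the commutative $\Ftwo$-algebra with generators $y_{a,i}$, for $a\in\Delta$ and
$i\in\Z/n\Z$, and relations $y_{a,i}^2=0$. Let $U$ be the free $\Omega$-module
with basis $e_{q,i}$, for $q\in Q$ and $i\in\Z/n\Z$. As a vector space, $U$ has
a basis consisting of the \emph{terms} $\mu e_{q,i}$, where $\mu$ is a
square-free monomial. The units $1+y_{a,i}$ generate an elementary abelian
$2$-group $\Lambda_0$. Let $\rho$ be the \emph{rotation} of order $n$ which adds
one to all indices $i$. Then $\Lambda=\Lambda_0\rtimes\gen\rho$ acts on $U$.

\emph{A linear form.} For a configuration $C$ with $\ell\leq n-3$ we define the
term $\gen C\in U$ by~\eqref{eq:conf}, with $e_{q,i}$ in place of $d_{q,i}$.
Call $C$ \emph{safe} if the run which starts in $C$ never moves left of cell
$1$ and always satisfies $\ell\leq n-3$. The initial configuration is safe; let
$\sigma$ be its term. Call a term \emph{good} if it is a rotation of $\gen C$
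for some safe $C$. Let $f:U\to\Ftwo$ be the linear map which is $1$ on the good
terms and $0$ on all other terms. It is invariant under $\rho$.

Let $I$ be the $\Omega$-submodule generated by the following sums
$\alpha+\beta$, for all $i\in\Z/n\Z$:
\begin{align*}
  \alpha&=y_{a,i}\,e_{q,i}, & \beta&=y_{a',i}\,e_{q',i+\epsilon}
      &&\text{for }\delta(q,a)=(q',a',\epsilon),\\
  \alpha&=y_{\#,i}\,e_{q,i}, & \beta&=y_{\square,i}\,y_{\#,i+1}\,e_{q,i}
      &&\text{for }q\in Q.
\end{align*}
We claim that $f(I)=0$. It suffices to show, for each monomial $\mu$, that
$\mu\alpha$ is good if and only if $\mu\beta$ is good. In both directions we may
rotate so that the given good term is exactly the term of a safe configuration.
Note that its cells $0,\dots,\ell+1$ are distinct modulo $n$, and that each of
them carries exactly one variable.

Suppose that $\mu\alpha=\gen C$. Then $C$ is in state $q$ with its head on cell
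$i$. In the first case this cell carries $a$. In the second case it carries
$\#$, so $i=\ell+1$. In both cases the sum $\alpha+\beta$ describes the step
taken by $C$. The successor $C'$ is safe, and $\mu\beta=\gen{C'}$.

Suppose that $\mu\beta=\gen{C'}$, and let $\ell$ be the tape length of $C'$. In
the first case cell $i$ carries $a'\in\Gamma$, so we may take
$1\leq i\leq\ell$, and the head is on cell $i+\epsilon$. Let $C$ be obtained by
writing $a$ on cell $i$ and putting the head there in state $q$. In the second
case cell $i$ carries $\square$ and cell $i+1$ carries $\#$, so $i=\ell$. Let
$C$ be obtained by deleting this last cell. In both cases $C$ is a configuration
whose successor is $C'$, and its tape is not longer than that of $C'$. Hence
$C$ is safe, and $\mu\alpha=\gen C$. This proves the claim.

Let $J$ be the $\Omega$-submodule generated by $I$ and the rotations of
$\sigma$. It is invariant under $\Lambda$. Since $\ell\leq n-3$, the two markers
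in a good term are on adjacent cells only if $\ell=0$. So $\mu\rho^k\sigma$ is
not good for any monomial $\mu\neq1$. It follows that $f(y_{a,i}J)=0$. Thus the
restriction of $f$ to $J$ is invariant under $\Lambda$, and
\[
  \chi_0:J\rtimes\Lambda\to\Z/2\Z,\qquad (u,\gamma)\mapsto f(u)
\]
is a homomorphism. It vanishes on $I$ and on $\Lambda$, and $\chi_0(\sigma)=1$.

\emph{A quotient of $G_{n,2}$.} Let $\Lambda$ act diagonally on $U\oplus U$, and
let $z$ be the involution $(u,v)\mapsto(u,u+v)$, which commutes with $\Lambda$.
Define $\psi:F_A\to(U\oplus U)\rtimes(\Lambda\times\gen z)$ by
\[
  \psi(b)=\rho,\qquad \psi(\tilde a)=1+y_{a,0}\in\Lambda_0,\qquad
  \psi(\tilde q)=(e_{q,0},0)\,z
\]
for $a\in\Delta$ and $q\in Q$. The $\gen\rho$-component of $\psi(g)$ is
$\rho^{\abs g}$. Therefore $\psi$ maps $N_{n,0}$ into
$(U\oplus U)\rtimes(\Lambda_0\times\gen z)$, it maps $N_{n,1}$ into $U\oplus U$,
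and it is trivial on $N_{n,2}$.

We have $\psi(\tilde q^{\,2})=(e_{q,0},0)+(e_{q,0},e_{q,0})=(0,e_{q,0})$.
Identify $U$ with $0\oplus U$. Then $\psi(d_{q,i})=e_{q,i}$, and $\psi(g)\in U$
implies $\psi(Y_{a,i}(g))=y_{a,i}\psi(g)$. So $\psi$ maps the
rules~\eqref{eq:move} and~\eqref{eq:grow} into $I$, it maps $b$ and $\Delta$
into $\Lambda$, and it maps $g_0$ to $\sigma$. The homomorphism
$\chi=\chi_0\circ\psi$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:group}]
It remains to treat $j>2$. Let $k=2^{j-2}$, and let $\vartheta$ be the
endomorphism of $F_A$ with $\vartheta(b)=b$ and
$\vartheta(\tilde c)=\tilde c^{\,k}$ for $c\neq b$. We show that
$\vartheta(g_0),\dots,\vartheta(g_m)$ have the two properties.

The group $N_{kn,0}$ is the normal closure of $b^{kn}$ and the elements
$\tilde c$. Their images under $\vartheta$ are $k$-th powers of elements of
$N_{n,0}$, so they lie in $N_{n,j-2}$. Hence
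$\vartheta(N_{kn,2})\subseteq N_{n,j}$, and (U) follows from Lemma~\ref{lem:U}
for the modulus $kn$.

For (B) we use the classical way of extracting roots in a wreath product. Take
$n$ and $\chi$ from Lemma~\ref{lem:B}. Put $E=G_{n,2}$ and
$E_0=N_{n,0}/N_{n,2}$. Let $\zeta$, of order $k$, permute the factors of the
direct power $E^{\times k}$ cyclically. Define
$\psi:F_A\to E^{\times k}\rtimes\gen\zeta$ by
\[
  \psi(b)=([b],\dots,[b]),\qquad \psi(\tilde c)=([\tilde c],1,\dots,1)\,\zeta .
\]
Then $\psi(\vartheta(g))=([g],\dots,[g])$ for all $g$, as one checks on the
basis. Moreover $\psi$ maps $N_{n,0}$ into $E_0^{\times k}\rtimes\gen\zeta$. So
it maps $N_{n,j-2}$ into $E_0^{\times k}$, and it is trivial on $N_{n,j}$.
Consequently $\vartheta(g)\in N_{n,j}$ implies $g\in N_{n,2}$. This shows that
$\vartheta(g)\mapsto\chi(g)$, for $g\in\gen{g_0,\dots,g_m}$, is well defined and
satisfies (B).
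\end{proof}

The elements $g_i$ involve inverse letters. The next step removes them.

\begin{proposition}\label{prp:code}
Let $j\geq2$. From a machine one can compute an alphabet $B$, partitioned into
\emph{opening}, \emph{inner} and \emph{closing} letters, a finite set
$R\subseteq B^*$, and a word $r\notin R$ with the following properties. Every
word in $R\cup\{r\}$ consists of an opening letter, at most one inner letter,
and a closing letter. The set $R$ contains words of both lengths, and every
letter of $r$ occurs in a word of $R$. Writing $\abs w_r$ for the number of
factors $r$ of $w$, we have:
\begin{enumerate}
\item[\textup{(U$'$)}] If the machine is unbounded, then for every $n$ there is
  $y\in R^*$ with $[ry]_{n,j}=1$.
\item[\textup{(B$'$)}] If the machine is bounded, then there is $n$ such that
  $[u]_{n,j}=[v]_{n,j}$ implies $\abs u_r\equiv\abs v_r\bmod2$ for all
  $u,v\in(R\cup\{r\})^*$.
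\end{enumerate}
\end{proposition}

\begin{proof}
Take $g_0,\dots,g_m$ from Proposition~\ref{prp:group}, and spell each $g_i$ as a
non-empty word over $A\cup A^{-1}$, not necessarily reduced. We spell $g_1$ as
$b$, and we let the spelling of $g_0$ start with $bb^{-1}$ and have length at
least three. Form a directed graph with one cycle for each spelling, where a
letter $a^{-1}$ is an $a$-edge traversed backwards. The cycles share a base
vertex $o$ and are otherwise disjoint.

The inner letters of $B$ are those of $A$. For each vertex $v$ there is an
opening letter $s_v$ and a closing letter $t_v$. We take the word $s_vt_v$ for
each vertex $v$, and the word $s_vat_{v'}$ for each $a$-edge from $v$ to $v'$.
Let $r$ be the word of the first edge of the cycle of $g_0$. No other edge has
the same two endpoints. Let $R$ consist of all other words. The assertions about
lengths and letters hold, since $R$ contains $s_obt_o$ and all $s_vt_v$.

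(U$'$) In $F_B$ we have $(s_vat_{v'})(s_{v'}t_{v'})^{-1}=s_vas_{v'}^{-1}$.
Multiplying these elements or their inverses along the cycles gives
$s_og_is_o^{-1}\in\gen R$ for $i\geq1$, and $s_og_0s_o^{-1}\in r\gen R$. By (U)
it follows that $r\in\gen RN_{n,j}$. The image of $R^*$ in the finite group
$G_{n,j}$ is a subgroup, so it contains $[r]^{-1}$.

(B$'$) Deleting the first edge of every cycle leaves a spanning tree. Let
$p_v\in F_A$ be the label of the tree path from $o$ to $v$. For an $a$-edge from
$v$ to $v'$, the element $p_vap_{v'}^{-1}$ is $1$ if the edge is in the tree,
and it is $g_i^{\pm1}$ if the edge is the first one of the $i$-th cycle. Let
$\eta:F_B\to F_A$ fix $A$ and satisfy
\[
  \eta(s_v)=b^{1-\abs{p_v}}\,p_v,\qquad \eta(t_v)=p_v^{-1}\,b^{1+\abs{p_v}}.
\]
This homomorphism preserves lengths, so it maps $N_{n,j}$ into $N_{n,j}$. We
have $\eta(s_vt_v)=b^2$, and $\eta(s_vat_{v'})$ equals $p_vap_{v'}^{-1}$ up to
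powers of $b$ on both sides. Take $n$ and $\chi$ from (B). Since $\chi(b)=0$, we
obtain $\chi(\eta(w))=\abs w_r\bmod 2$ for $w\in(R\cup\{r\})^*$. If $[u]=[v]$,
then $\eta(uv^{-1})\in N_{n,j}$, and hence $\chi(\eta(u))=\chi(\eta(v))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B=\{c_1,\dots,c_k\}$, $R$ and $r$ from Proposition~\ref{prp:code}, and let
$\enc:B^*\to\{0,1\}^*$ be the homomorphism with $\enc(c_i)=0^{i-1}10^{k-i}$. It
multiplies lengths by $k$, so $[w]_{n,j}=1$ implies $[\enc(w)]_{n,j}=1$. The
positions of $w$ correspond, in order, to the positions of $\enc(w)$ labelled
$1$. The residue modulo $kn$ of such a position determines the letter and the
residue modulo $n$ of the original position. By relativizing all parity
quantifiers to the letter $1$, Lemma~\ref{lem:normal} therefore gives
\begin{equation}\label{eq:enc}
  [\enc(u)]_{kn,j}=[\enc(v)]_{kn,j}\ \Longrightarrow\ [u]_{n,j}=[v]_{n,j}.
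\end{equation}

We build a nondeterministic automaton $\mathcal A$ with two main states $\iota$
and $\iota'$. For each $c\in R$ there is a cycle labelled $\enc(c)$ at both of
them. There are also paths labelled $\enc(r)$ from $\iota$ to $\iota'$ and from
$\iota'$ to $\iota$. All intermediate states are new. Call an equivalence
relation $\approx$ on the states \emph{admissible} if
$\iota\not\approx\iota'$ and the quotient automaton is deterministic; it need
not be complete. Let $L_\approx$ be the set of labels of paths in the quotient
from the class of $\iota$ to itself. These finitely many languages are
computable.

Suppose that the machine is unbounded, and let $\approx$ be admissible. Given
$n$, take $y$ from (U$'$) and put $x=\enc(ry)$. This word leads from $\iota$ to
$\iota'$ and from $\iota'$ to $\iota$. Since the quotient is deterministic, we
have $x^m\in L_\approx$ exactly for even $m$. As $[x]_{n,j}=1$,
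Lemma~\ref{lem:pump} shows that $L_\approx$ is not definable with modulus $n$.
So no $L_\approx$ is definable in $\FO[{<},\oplus_j,\MOD]$.

Suppose that the machine is bounded. Take $n$ from (B$'$), and compute values in
$G_{kn,j}$. The values of the labels of the cycles of $\mathcal A$ at $\iota$
form a submonoid $K$ of this finite group, and hence a subgroup. These labels
encode words with an even number of factors $r$. So $[\enc(r)]\notin K$
by~\eqref{eq:enc} and (B$'$). To a state $v$ we assign the coset $K[p]$, where
$p$ labels a path from $\iota$ to $v$. This does not depend on $p$, since the
coset equals $K[q]^{-1}$ for any label $q$ of a path from $v$ back to $\iota$.
Let $\approx$ identify the states with the same coset. An $a$-edge of the
quotient leads from $Kg$ to $Kg[a]$, so $\approx$ is admissible. A word $w$ lies
in $L_\approx$ if and only if $[w]\in K$ and, for every prefix $pa$ of $w$, the
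quotient has an $a$-edge starting at $K[p]$. By Lemma~\ref{lem:normal}(a), this
is expressed by a sentence $\theta\wedge\forall x\colon\psi(x)$ with
$\theta,\psi\in P_j$.

If $\F$ contains the universal sentences, then the machine is thus bounded if
and only if one of the languages $L_\approx$ is definable in
$\F[{<},\oplus_j,\MOD]$. If $\F$ contains the existential sentences, then the
same holds for the complements of these languages.
\end{proof}

\begin{corollary}\label{cor:modulus}
Let $j\geq2$, and let $\F$ be one of $\Sigma_1$, $\B\Sigma_1$, $\FO^2$,
$\Sigma_2$, $\B\Sigma_2$, $\Sigma_3$ and $\FO$. Then separation is decidable for
$\F[{<},\oplus_j]$, whereas definability is undecidable for
$\F[{<},\oplus_j,\MOD]$. No computable function of a given automaton bounds the
least modulus needed for defining its language, when such a modulus exists.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prp:fixed} and Theorem~\ref{thm:main}. With a
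computable bound, one could decide definability by trying each modulus up to
this bound.
\end{proof}

For $\FO$, two nested parity quantifiers are necessary. The case $j=0$ is
decidable by~\cite{bcst92}. The case $j=1$ rests on the known fact that the
relevant subgroups of lamplighter groups are closed in the profinite
topology~\cite{cor06}; we include the short argument.

\begin{proposition}\label{prp:one}
Definability in $\FO[{<},\oplus_1,\MOD]$ is decidable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prp:fixed}, the definable regular languages are recursively
enumerable. We show that the others are recursively enumerable, too.

Let $h:A^*\to M$ be the syntactic homomorphism of $L$. Call $m\in M$
\emph{cyclic} if $m=m^{\omega+1}\neq m^\omega$. Apply Lemma~\ref{lem:pump} and
replace $x$ by a suitable power. This shows that $L$ is not definable with
modulus $n$ if and only if some word $x$ with $[x]_{n,1}=1$ has a cyclic image.

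For cyclic $m$, fix $w_m\in h^{-1}(m)$ and let $K_m\leq F_A$ be generated by
$h^{-1}(m^\omega)$. We claim that $h^{-1}(m)$ contains a word of value $1$ if and
only if $w_m\in K_mN_{n,1}$. If $x$ is such a word, choose $w'$ with
$m\,h(w')=m^\omega$; then $w_m=(w_mw')(xw')^{-1}x\in K_mN_{n,1}$. Conversely,
the semigroup $h^{-1}(m^\omega)$ has the same image in $G_{n,1}$ as $K_m$. So it
contains a word $y$ with $[w_my]=1$, and $h(w_my)=m$. There are finitely many
$m$, and $N_{n,1}$ shrinks when $n$ is replaced by a multiple. Hence $L$ is not
definable if and only if some cyclic $m$ satisfies $w_m\in K_mN_{n,1}$ for all
$n$.

Let $N$ be the group of elements of length zero in $F_A$, and let $W=F_A/N^2$.
Fix a letter $b$. Then $W=W_0\rtimes\gen b$, where $W_0=N/N^2$ is a free module
of rank $\abs A-1$ over $\Ftwo[X^{\pm1}]$ on which $b$ acts as $X$. In
particular, the word problem of $W$ is decidable. Each $G_{n,1}$ is a quotient
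of $W$. Conversely, a finite quotient of $W$ in which $b$ has order $n$ is a
quotient of $G_{n,1}$, because $N_{n,0}=N\gen{b^n}$. So the condition above says
that $w_m$ lies in the profinite closure of the image $K$ of $K_m$ in $W$.

The group $K$ contains a power of the non-empty word $w_m$. Let $g\in K$ have
the least positive length $\ell$. Then $K=K_0\gen g$, where $K_0=K\cap W_0$ is a
submodule over the principal ideal domain $\Ftwo[X^{\pm\ell}]$. The finitely
generated module $W_0/K_0$ is residually finite. So $K_0$ is an intersection of
submodules $K'$ of finite index, and $K$ is the intersection of the subgroups
$K'\gen g$, which have finite index in $W$. Thus $K$ is closed. The condition
becomes $w_m\in K$, and this can be confirmed by enumerating $K$.
\end{proof}

\section{An aperiodic variety with modular predicates}

One might suspect that the groups in the previous logics are responsible for
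undecidability. We now show that it also arises from a variety of star-free
languages for which the usual decision problems are trivial.

\begin{theorem}\label{thm:aperiodic}
There is a variety $\V$ of finite aperiodic monoids with the following
properties.
\begin{enumerate}
\item Over each alphabet there are only finitely many $\V$-languages, and their
  list is computable. In particular, membership, separation and covering are
  decidable for $\V$.
\item It is undecidable whether a given star-free language belongs to
  $\V*\VMOD$.
\end{enumerate}
\end{theorem}

For a word $w$ over any alphabet, let $\last(w)$ be obtained by keeping only
the last occurrence of each letter. We set
\[
  \kappa(w)=\bigl([w]_{1,2},\,\last(w)\bigr),\qquad
  E(w)=\{(\kappa(p),a): pa\text{ is a prefix of }w\},
\]
and we write $u\sim v$ if $\kappa(u)=\kappa(v)$ and $E(u)=E(v)$. This is the
standard description of a semidirect product with the variety of semilattices,
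see~\cite{alm95}.

\begin{lemma}\label{lem:variety}
The star-free languages which are unions of $\sim$-classes form a variety of
languages. Over each alphabet there are finitely many of them, and they are
computable.
\end{lemma}

\begin{proof}
The subgroup $N_{1,2}$ is preserved by all homomorphisms between free groups.
The map $\last$ computes the free monoid satisfying $xyx=yx$. Hence $\kappa$ is
a homomorphism onto a finite monoid, and every homomorphism $f$ between free
monoids induces a map $\bar f$ with $\kappa(f(w))=\bar f(\kappa(w))$. Letting
$k\cdot(k',a)=(kk',a)$, we have
\[
  E(uv)=E(u)\cup\kappa(u)\cdot E(v),\qquad
  E(f(w))=\bigcup_{(k,a)\in E(w)}\bar f(k)\cdot E(f(a)).
\]
So $\sim$ is a computable congruence of finite index, and $u\sim v$ implies
$f(u)\sim f(v)$. The unions of $\sim$-classes are therefore closed under Boolean
operations, quotients and inverse homomorphisms. The same is true of the
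star-free languages, and star-freeness is decidable.
\end{proof}

Let $\V$ be the variety of monoids which corresponds to this variety of
languages under Eilenberg's theorem~\cite{eil76}. Take $B$, $R$ and $r$ from
Proposition~\ref{prp:code} with $j=2$, and let
\[
  L=R^*\,r\,R^*.
\]
Membership in $(R\cup\{r\})^*$ depends only on the first letter, the last letter
and the factors of length at most three. The language $L$ adds the condition
$\abs w_r=1$. So $L$ is star-free.

\begin{lemma}\label{lem:apU}
If the machine is unbounded, then $L$ does not belong to $\V*\VMOD$.
\end{lemma}

\begin{proof}
Fix $n$, and let $x=ry$ be given by (U$'$). Since $R$ contains words of lengths
two and three, the lengths of the words in $R^*$ take every residue modulo $n$.
So there is $z\in R^*$ in which every word of $R$ starts at every residue. Then
every letter of $\tau_n(x)$ occurs in $\tau_n(z)$. Replacing $z$ by a power, we
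may assume $[z]_{n,2}=1$. In particular, $n$ divides $\abs x$ and $\abs z$.

Put $Z=\tau_n(z)$ and $X=\tau_n(xz)=\tau_n(x)Z$. By~\eqref{eq:tau} we have
$[Z]_{1,2}=[X]_{1,2}=1$, and the choice of $z$ gives $\last(ZX)=\last(Z)$. Thus
$\kappa(ZX)=\kappa(Z)$. It follows that $\kappa(ZXX)=\kappa(ZX)$ and
$E(ZXX)=E(ZX)$. This shows $\tau_n(zxz)\sim\tau_n(zxzxz)$. The two words have
the same length modulo $n$, but $zxz\in L$ and $zxzxz\notin L$.
\end{proof}

\begin{lemma}\label{lem:apB}
If the machine is bounded, then $L$ belongs to $\V*\VMOD$.
\end{lemma}

\begin{proof}
Take $n$ from (B$'$). It suffices to show that $\tau_n(L)$ is a $\V$-language.
It is star-free, because $L$ is star-free and the residues can be checked on the
first letter and on consecutive pairs. Let $w\in L$ and $W'\sim\tau_n(w)$. We
show that $W'\in\tau_n(L)$.

From $\kappa(p)$ one can read whether $p$ is empty, which letter it ends with,
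and which opening letter occurs last in it. So $W'$ and $\tau_n(w)$ have the
same first letter, the same last letter, and the same factors of length two.
Hence $W'=\tau_n(w')$ for a word $w'$ which is a product of \emph{blocks}, each
consisting of an opening letter, at most one inner letter, and a closing letter.
If a prefix $pa$ ends with a closing letter, then $(\kappa(p),a)$ determines the
block which ends there. Since $E(W')=E(\tau_n(w))$, the words $w$ and $w'$ have
the same set of blocks. So $w'\in(R\cup\{r\})^*$ and $\abs{w'}_r\geq1$.

Let $u'$ be any prefix of $w'$ which ends with a block $r$. The pair in $E(W')$
which belongs to the last position of $u'$ also occurs in $E(\tau_n(w))$. So $w$
has a prefix $u$, ending with a block $r$, such that
$\kappa(\tau_n(u))=\kappa(\tau_n(u'))$. The last letters show that
$\abs u\equiv\abs{u'}\bmod n$, and~\eqref{eq:tau} gives
$[u]_{n,2}=[u']_{n,2}$. As $\abs u_r=1$, property (B$'$) implies that
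$\abs{u'}_r$ is odd. Therefore $w'$ has no second block $r$, and $w'\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aperiodic}]
The first property is Lemma~\ref{lem:variety}; separation and covering are
decided by searching the finite list. By Lemmas~\ref{lem:apU}
and~\ref{lem:apB}, the language $L$ belongs to $\V*\VMOD$ if and only if the
machine is bounded.
\end{proof}

\section{The fragment $\mathbf{\Sigma_2}$ and the stable monoid}

We turn to the fourth question. Let $h:A^*\to M$ be the syntactic homomorphism
of a language, with stability index $s$. For an idempotent $e$, let $M_e^{(s)}$
consist of the elements $h(a_1\cdots a_k)$ such that $s$ divides $k$ and, for
each $i$, there are words $p_i,q_i$ with $\abs{p_i}\equiv i-1$ and
$\abs{q_i}\equiv-i$ modulo $s$ and $h(p_ia_iq_i)=e$. By
\cite[Theorem~4.1]{kw13}, the language is definable in $\Sigma_2[{<},\MOD]$ if
and only if $eM_e^{(s)}e\leq e$ for all idempotents $e$. This condition refers
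to single letters, and we show that it cannot be read off the stable monoid.
A related phenomenon is the theorem of Almeida and Escada~\cite{ae05} that the
variety of $\Sigma_2[{<}]$ is not local.

\begin{theorem}\label{thm:stable}
There are star-free languages $L$ and $L'$ with isomorphic ordered stable
monoids such that $L'$ is definable in $\Sigma_2[{<}]$ and $L$ is not definable
in $\Sigma_2[{<},\MOD]$.
\end{theorem}

\begin{proof}
Let $A=\{a,b\}$, and call a maximal non-empty factor in $a^*$ a \emph{run}. Let
$L$ consist of the words which have a run of length exactly two or have no run
of length at least three. This language is star-free. Let $h$ be its syntactic
homomorphism, and let $s\geq2$ be a stability index.

The length of $v=bab^{2s-1}$ is congruent to $1$ modulo $s$. So both letters
occur at every residue in $v^s$. Let $u$ be a power of $v^s$ such that $e=h(u)$
is idempotent. Then $x=aaab^{3s-3}$ satisfies $h(x)\in M_e^{(s)}$. We have
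$u\in L$ and $uxu\notin L$, so $e\,h(x)\,e\not\leq e$. Hence $L$ is not
definable in $\Sigma_2[{<},\MOD]$.

Let $B$ have one letter for each word in $A^s\cup\{\varepsilon\}$, let
$\beta:B^*\to A^*$ be the evaluation, and put $L'=\beta^{-1}(L)$. Adding letters
$b$ at either end of a word does not affect membership in $L$. So every context
can be padded to lengths divisible by $s$. It follows that the ordered syntactic
monoid of $L'$ is $h((A^s)^*)$, the stable monoid of $L$. Since $B$ has a
neutral letter, this is also the stable monoid of $L'$.

We claim that $w\in L'$ if and only if $\beta(w)$ has a run of length exactly
two or no letter of $w$ evaluates to a word containing $aa$. Indeed, if
$\beta(w)\in L$ has no run of length two, then it has no factor $aa$.
Conversely, if no letter contains $aa$, then all runs of $\beta(w)$ have length
at most two, since $s\geq2$.

The second alternative is a universal sentence. For the first one, guess the at
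most four non-neutral letters which contain the run and its neighbours. Then
check universally that all positions between them are neutral. If the run
touches an end of $\beta(w)$, check also that the positions beyond it are
neutral. So $L'$ is definable in $\Sigma_2[{<}]$.
\end{proof}

\section*{Conclusion}

Adding modular predicates does not preserve decidability. By
Theorem~\ref{thm:main}, it fails for all the standard fragments as soon as two
nested parity quantifiers are allowed in the atoms. By
Theorem~\ref{thm:aperiodic}, it fails for an aperiodic variety with decidable
covering problem. So the transfer theorems of~\cite{dp14,prw19} cannot hold
without additional hypotheses, and a bound on the modulus such as the one
in~\cite{kw13} is a special property of the fragment. For $\Sigma_2$ this bound
exists, but Theorem~\ref{thm:stable} shows that the stable monoid alone does not
determine definability.

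The variety in Theorem~\ref{thm:aperiodic} is defined by a congruence and not by
a syntactic restriction of $\FO$. We do not know whether definability in
$\FO[{<},\MOD]$ with a fixed quantifier depth is decidable. Our proof also needs
a fixed bound on the nesting of the parity quantifiers. It therefore does not
settle the problem of Straubing and Th\'erien~\cite{st03} on two-variable logic
with unrestricted modular quantifiers.

{\small
\begin{thebibliography}{99}

\bibitem{alm95} J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}. World Scientific, 1995.

\bibitem{ae05} J.~Almeida and A.~P. Escada.
The globals of pseudovarieties of ordered semigroups containing $B_2$ and an
application to a problem proposed by Pin.
\emph{RAIRO Theor.\ Inform.\ Appl.}, 39(1), 2005.

\bibitem{aui10} K.~Auinger.
On the decidability of membership in the global of a monoid pseudovariety.
\emph{Internat.\ J.\ Algebra Comput.}, 20(2), 2010.

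\bibitem{as03} K.~Auinger and B.~Steinberg.
On the extension problem for partial permutations.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 131, 2003.

\bibitem{bcst92} D.~A.~M. Barrington, K.~J. Compton, H.~Straubing, and
D.~Th\'erien. Regular languages in NC$^1$.
\emph{J.\ Comput.\ Syst.\ Sci.}, 44(3):478--499, 1992.

\bibitem{cps06} L.~Chaubard, J.-\'E. Pin, and H.~Straubing.
First order formulas with modular predicates.
In \emph{LICS 2006}, pages 211--220.

\bibitem{cor06} Y.~de Cornulier.
Finitely presented wreath products and double coset decompositions.
\emph{Geom.\ Dedicata}, 122, 2006.

\bibitem{cmm13} W.~Czerwi\'nski, W.~Martens, and T.~Masopust.
Efficient separability of regular languages by subsequences and suffixes.
In \emph{ICALP 2013}.

\bibitem{dp13} L.~Dartois and C.~Paperman.
Two-variable first order logic with modular predicates over words.
In \emph{STACS 2013}, pages 329--340.

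\bibitem{dp14} L.~Dartois and C.~Paperman.
Adding modular predicates to first-order fragments. arXiv:1401.6576.

\bibitem{eil76} S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~B. Academic Press, 1976.

\bibitem{hen88} K.~Henckell.
Pointlike sets: the finest aperiodic cover of a finite semigroup.
\emph{J.\ Pure Appl.\ Algebra}, 55:85--126, 1988.

\bibitem{kha81} O.~Kharlampovich.
A finitely presented solvable group with unsolvable word problem.
\emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}, 45(4), 1981.

\bibitem{kw13} M.~Kufleitner and T.~Walter.
One quantifier alternation in first-order logic with modular predicates.
arXiv:1310.5043, 2013.

\bibitem{msw01} S.~Margolis, M.~Sapir, and P.~Weil.
Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for
inverse automata. \emph{Internat.\ J.\ Algebra Comput.}, 11(4), 2001.

\bibitem{mp71} R.~McNaughton and S.~Papert.
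\emph{Counter-Free Automata}. MIT Press, 1971.

\bibitem{pla18} T.~Place.
Separating regular languages with two quantifier alternations.
\emph{Log.\ Methods Comput.\ Sci.}, 14(4), 2018.

\bibitem{prw19} T.~Place, V.~Ramanathan, and P.~Weil.
Covering and separation for logical fragments with modular predicates.
\emph{Log.\ Methods Comput.\ Sci.}, 15(2), 2019.

\bibitem{prz13} T.~Place, L.~van Rooijen, and M.~Zeitoun.
Separating regular languages by piecewise testable and unambiguous languages.
In \emph{MFCS 2013}, pages 729--740.

\bibitem{pz16} T.~Place and M.~Zeitoun.
Separating regular languages with first-order logic.
\emph{Log.\ Methods Comput.\ Sci.}, 12(1), 2016.

\bibitem{pz19} T.~Place and M.~Zeitoun.
Going higher in first-order quantifier alternation hierarchies on words.
\emph{J.\ ACM}, 66(2), 2019.

\bibitem{pz21} T.~Place and M.~Zeitoun.
Separation for dot-depth two.
\emph{Log.\ Methods Comput.\ Sci.}, 17(3), 2021.

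\bibitem{rho99} J.~Rhodes.
Undecidability, automata, and pseudovarieties of finite semigroups.
\emph{Internat.\ J.\ Algebra Comput.}, 9, 1999.

\bibitem{sch65} M.~P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Inf.\ Control}, 8:190--194, 1965.

\bibitem{str94} H.~Straubing.
\emph{Finite Automata, Formal Logic, and Circuit Complexity}.
Birkh\"auser, 1994.

\bibitem{st03} H.~Straubing and D.~Th\'erien.
Regular languages defined by generalized first-order formulas with a bounded
number of bound variables. \emph{Theory Comput.\ Syst.}, 36(1):29--69, 2003.

\bibitem{stt95} H.~Straubing, D.~Th\'erien, and W.~Thomas.
Regular languages defined with generalized quantifiers.
\emph{Inf.\ Comput.}, 118(2):289--301, 1995.

\bibitem{umi95} U.~U. Umirbaev.
The occurrence problem for free solvable groups.
\emph{Algebra and Logic}, 34(2), 1995.

\end{thebibliography}
}

\end{document}
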